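# The non-local yield of identical particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Błasiak and Markiewicz showed that a pure state of $N$ identical particles is Bell non-local in passive linear optics unless all its particles occupy one mode. Their theorem gives no strength for the effect, and their filter succeeds with a probability exponentially small in $N$. How much non-locality does a given state provide? We answer this up to universal constants, for passive optics with particle counting and classical feed-forward. Let $E$ be the infidelity of a boson state to the nearest single-mode state. The best probability of heralding a pair that violates the CHSH inequality maximally in the Yurke–Stoler test lies between $10^{-8}E$ and $2E$. The best CHSH value with every run counted lies between $2+4\cdot10^{-9}E$ and $2+4E$. Neither the number of particles nor the number of modes enters these bounds. Every pure state of two or more fermions yields such a pair with certainty. Without feed-forward, no such heralding bound holds for bosons, even in two modes.

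> *"Each photon then interferes only with itself. Interference between two different photons never occurs."*
> P. A. M. Dirac, *The Principles of Quantum Mechanics*

## Introduction

Every entangled pure state of distinguishable systems violates a Bell inequality [1,2]. The standard proof measures all systems but two and tests the remaining pair. It assumes that each system can be addressed separately, which identical particles do not allow.

Yurke and Stoler showed that two identical particles in different modes need only beam splitters to violate a Bell inequality [3]. Błasiak and Markiewicz turned this into a classification [4]. A pure state with a definite particle number is non-local in some passive linear optical experiment exactly when it is not of *single-mode type*, that is, when no interferometer can bring all its particles into one mode.

This classification is qualitative. The two-mode filter of Ref. [4] leaves two particles with probability $\binom N2 2^{-N}$, and the pair it leaves may be almost unentangled. So the non-locality of a large state could conceivably be too faint to observe. We ask:

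> *How strong a Bell violation can passive optics obtain from a given state, and does it fade as particles or modes are added?*

Earlier work covers parts of this question. Beam splitters convert particle entanglement into entanglement between groups of particles [5,6], and particle entanglement is necessary for Bell violation under the number superselection rule [7]. These results do not bound the violation from below. The non-locality of symmetric states has been studied with one party per particle [8]. Brod and Galvão recently analysed CHSH tests without post-selection for inputs made of single photons in distinct modes [9]. They proved that $1+\sqrt2$ is optimal for two photons, and approached $2\sqrt2$ with many. To our knowledge, no lower bound uniform in the numbers of particles and modes was known for general states.

> *We show that the available non-locality of a boson state equals, up to universal constants, its infidelity to the nearest state of single-mode type.*

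## Results

### Informal statement of the problem

We receive one copy of a known state of $N\ge2$ identical particles. We may interfere its modes, count particles, and adjust later beam splitters according to earlier counts. We may not add particles or detect a particle without absorbing it.

We consider two figures of merit. The first is the probability of announcing that exactly one particle is left in each of two output ports. The second is the CHSH value of the whole experiment, failed runs included.

### Passive linear optical toolkit

A state of $N$ bosons in $M$ modes is a symmetric unit vector $\psi\in(\mathbb C^M)^{\otimes N}$. For fermions it is antisymmetric. The boson states of single-mode type are the vectors $\phi^{\otimes N}$.

**Definition 1.** For a boson state $\psi$, let
$$F(\psi)=\max_{\|\phi\|=1}|\langle\phi^{\otimes N}|\psi\rangle|^2,\qquad E(\psi)=1-F(\psi).$$

The maximum is unchanged if all product vectors are allowed [10]. Hence $E$ is the geometric measure of entanglement [11].

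A *device* is a finite sequence of stages. Each stage applies an interferometer to the current modes and some vacuum modes, and sends some outputs to number-resolving detectors. The interferometer may depend on earlier counts. Since all mode unitaries are available [12], for any contraction $T$ there is a stage that applies $T^{\otimes N}$ when no detector clicks.

Each record $h$ of counts has a Kraus operator $K_h$, and $\sum_hK_h^\dagger K_h=1$. Interferometers and counting both preserve the single-mode form, so
$$K_h\,\phi^{\otimes N}\ \text{is a multiple of a vector } u^{\otimes m}. \tag{1}$$

**Lemma 1.** *Suppose a group of modes holds $m$ particles. A device can detect any chosen number of them one after another, with adaptively chosen rank-one POVMs, leaving the others undisturbed. Its failure probability is independent of the state and can be made arbitrarily small.*

*Proof.* Tap all modes equally in $L$ rounds, with reflectivity $1/(L-l+1)$ in round $l$. Behind the tap, apply the isometry $u\mapsto(\langle v_i|u\rangle)_i$ of the current POVM $\{|v_i\rangle\langle v_i|\}$ and count. At fixed particle number, a round without clicks acts as a scalar. A single click at $i$ acts as a scalar times $\langle v_i|$ on one particle. The rounds assigned to the particles are independent and uniform, so two coincide with probability at most $m^2/2L$. ∎

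### Bell non-locality in optical experiments

A *split pair* is a two-particle state with exactly one particle in each of two disjoint groups of modes, called ports.

**Definition 2.** The *yield* $P(\psi)$ is the supremum, over devices, of the probability of a record that heralds a split pair with certainty. All modes outside the ports end in detectors.

**Definition 3.** Let a device send its record and its remaining modes to Alice and Bob. Each then chooses one of two settings, applies a local device, and outputs $\pm1$ in every run. The supremum of the resulting CHSH value is $S(\psi)$. Local models obey the bound $2$.

Every split pair gives a maximal violation in the Yurke–Stoler test [3]. Interferometers within the ports bring it to the form $\sum_kc_ka_k^\dagger b_k^\dagger|0\rangle$. Divide every mode equally between Alice and Bob. With probability $1/2$ each receives one particle, and the state is
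$$\tfrac1{\sqrt2}\big(|ab\rangle\pm|ba\rangle\big)\otimes\sum_kc_k|kk\rangle ,$$
with the lower sign for fermions. Applying the same two-mode measurement to every pair $(a_k,b_k)$ gives CHSH value $2\sqrt2$.

Each party recognises all other runs from the record or from its own particle count, and then outputs $+1$, as in Refs. [9,13]. Those runs have value $2$. Therefore
$$S(\psi)\ \ge\ 2+(\sqrt2-1)\,P(\psi). \tag{2}$$

### Main result

**Theorem 1.** *For all $N\ge2$, all $M$, and every pure boson state $\psi$ with $E=E(\psi)$,*
$$10^{-8}E\le P(\psi)\le 2E,\qquad 2+4\cdot10^{-9}E\le S(\psi)\le2+4E .$$
*If $E\le10^{-4}$, then $P(\psi)\ge E/60$. Every pure state of $N\ge2$ fermions has $P=1$ and $S\ge1+\sqrt2$.*

The bound $P\le2E$ is attained by every state of two bosons in two modes (Lemma 2 below).

Theorem 1 contains the non-locality half of the classification in Ref. [4]. Following one successful record of a device gives a fixed circuit with a herald. Thus every state with $E>0$ reaches the conditional value $2\sqrt2$ within the toolkit of that paper.

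If each port must be a single mode, the number of modes does matter.

**Corollary.** *Let $P_{11}$ be the yield of the boson state $|1,1\rangle$. Then $2\cdot10^{-8}E/M\le P_{11}\le2E$. The order $1/M$ cannot be improved.*

The circuits of Ref. [4] use no feed-forward. Let $P_{\rm stat}$ be the yield of devices that count all $N-2$ heralding particles in their first stage. Later processing of the pair may still depend on the record.

**Theorem 2.** *For every $\varepsilon>0$ there is a two-mode boson state with $E\ge1-\varepsilon$ and $P_{\rm stat}\le\varepsilon$.*

### Number statistics of the last pair: A useful lemma

Let $\chi$ be a two-boson vector, not necessarily normalised. It has a normal form $\chi=\sum_js_j\,u_j\otimes u_j$, with orthonormal $u_j$ and $s_1\ge s_2\ge\dots\ge0$ [14]. Its squared distance from the set of product vectors is $d(\chi)=\sum_{j\ge2}s_j^2$. For a unit vector this equals $E(\chi)$.

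**Lemma 2.** *A device heralds a split pair from $\chi$ with probability $2\sum_ks_{2k}^2\ge d(\chi)$. If $\chi$ is itself a split pair, then $d(\chi)\ge\|\chi\|^2/2$.*

*Proof.* We use Procrustean filtering [15]. Pad the list $s_j$ with a zero if necessary, and attenuate the amplitude of mode $u_{2k-1}$ by $\sqrt{s_{2k}/s_{2k-1}}$. If no particle is lost, the vector becomes
$$\sum_ks_{2k}(a_k\otimes b_k+b_k\otimes a_k),\qquad a_k,b_k=\frac{u_{2k-1}\pm iu_{2k}}{\sqrt2}.$$
This is a split pair, and $2s_{2k}^2\ge s_{2k}^2+s_{2k+1}^2$. The singular values of any split pair come in equal pairs, which gives the second statement. ∎

Now fix a mode $\phi$. Call a particle *condensed* if it is in $\phi$, and *excited* if it is in the orthogonal complement. For $A,B,C\ge0$, let $g(A,B,C)$ be the square of the smallest singular value of
$$G=\begin{pmatrix}\sqrt A&\sqrt{B/2}\\ \sqrt{B/2}&\sqrt C\end{pmatrix}.$$
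The function $g$ is continuous and homogeneous of degree one.

**Lemma 3.** *Consider a branch of a device in which two bosons are kept in a copy of the $M$ modes, while the other $N-2$ are set aside for detection. Let $A,B,C$ be the probabilities that this branch occurs and that $0,1,2$ of the kept particles are excited. Then the branch can herald a split pair with probability at least $g(A,B,C)$, up to an arbitrarily small loss.*

*Proof.* We detect the particles set aside one at a time, preserving the ratios $A:B:C$ for every outcome. The method is the zero-diagonal basis of Walgate *et al.* [16].

Let $\Psi$ be the current normalised state. Let $X$ and $Y$ project onto zero and two excited particles in the kept pair. On the next particle to be detected, define
$$Z=\operatorname{Tr}_{\rm rest}\Big[|\Psi\rangle\langle\Psi|\,\big(X-\langle X\rangle+i(Y-\langle Y\rangle)\big)\Big].$$
This matrix is traceless. Its numerical range is convex, so some unit vector has $\langle v|Z|v\rangle=0$. Repeating on the orthogonal complement gives a basis in which $Z$ has zero diagonal. Every outcome in that basis leaves $\langle X\rangle$ and $\langle Y\rangle$ unchanged.

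Lemma 1 implements these measurements. Components with a different number of kept particles give a different total count and are rejected.

Each accepted record leaves a pure pair $\chi$ with weights $w(A,B,C)$, and the factors $w$ sum to one. Split $\chi$ into four blocks, according to whether each particle is condensed or excited. The block norms form the matrix $\sqrt w\,G$. The block norms of a product vector form a matrix of rank at most one. The reverse triangle inequality, applied in each block, gives $d(\chi)\ge w\,g(A,B,C)$. Now apply Lemma 2 and sum over records. ∎

We need two estimates of $g$:
$$g(A,0,C)=\min(A,C),\qquad g(A,B,C)\ge\frac C2-\frac{B^2}{4(\sqrt A-\sqrt C)^2}\quad(A>C). \tag{3}$$
For the second, let $\lambda\le\sqrt C$ be the lower eigenvalue of $G$, so that $g=\lambda^2$. Then
$$\lambda=\sqrt C-\frac{B/2}{\sqrt A-\lambda}\ge\sqrt C-x,\qquad x=\frac{B/2}{\sqrt A-\sqrt C}.$$
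Finally, $\max(\sqrt C-x,0)^2\ge C/2-x^2$.

## Discussion

Theorem 1 makes the classification of Ref. [4] stable. A boson state gives little CHSH violation if, and only if, it is close to a state of single-mode type, and the meaning of "close" does not depend on the size of the system. Since every run is counted, replacing the input by any state $\rho$ changes the CHSH value by at most $4\|\rho-|\psi\rangle\langle\psi|\|_1$. The tolerated preparation error is therefore also independent of $N$ and $M$.

The closest technique for distinguishable systems is localisable entanglement, where measurements are chosen to preserve a correlation between two given parties [17]. Lemma 3 follows that idea. It is not enough on its own: the state $|N-1,1\rangle$ has $E\ge1/2$, but its connected two-particle correlations vanish as $N$ grows. Our devices use mode-dependent beam splitters to select which particles survive. Letting the surviving pair be random is also known to help with W states [18].

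The constant $10^{-8}$ is an artefact of simple estimates, and for the special inputs of Ref. [9] much larger violations are known. We have not determined the best universal constant or the number of stages needed. The devices depend on the state and assume lossless optics and ideal detectors. Theorem 2 concerns heralding only, and leaves open how large $S$ can be without feed-forward.

## Methods

### Fermion case

Count the modes one after another. Each holds at most one particle, so at some point exactly $N-2$ particles have been found. Stop there. The remaining state is a pure state of two fermions. Every such state has the form $\sum_kc_ka_k^\dagger b_k^\dagger|0\rangle$ with mutually orthogonal modes [19], so an interferometer turns it into a split pair. Hence $P=1$, and Eq. (2) gives $S\ge1+\sqrt2$.

### Boson case

Theorem 1 follows from three claims.

**Claim 1 (Upper bounds).** *$P\le2E$ and $S\le2+4E$.*

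**Claim 2 (Near a condensate).** *If $E\le10^{-4}$, then $P\ge E/60$.*

**Claim 3 (No sudden collapse).** *If $N\ge3$, there is a rank-one POVM on one particle such that every outcome leaves a state $\psi'$ with $E(\psi')\ge E(\psi)/156$.*

***Proof of Theorem 1.*** Put $\delta=10^{-4}/156$. We show by induction on $N$ that $E\ge\delta$ implies $P\ge\delta/60$.

For $N=2$ this follows from Lemma 2. Let $N\ge3$. If $E\le10^{-4}$, use Claim 2. Otherwise, detect one particle with the POVM of Claim 3, using Lemma 1. Every outcome leaves $N-1$ particles with $E\ge\delta$, so the inductive hypothesis applies.

Since $\delta/60>10^{-8}$, we get $P\ge10^{-8}E$ whenever $E\ge\delta$. Claim 2 covers $E<\delta$. Equation (2) and Claim 1 give the remaining bounds. ∎

***Proof of the Corollary.*** The devices above produce split pairs $\sum_kc_ka_k^\dagger b_k^\dagger|0\rangle$ with at most $M/2$ terms. Checking that all modes outside the largest term are empty succeeds with probability at least $2/M$.

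For sharpness, take the two-boson state $M^{-1/2}\sum_je_j\otimes e_j$, which has $E=1-1/M$. Success allows no click, so the device applies $T\otimes T$ for some contraction $T$. The output has two non-zero singular values, each at most $M^{-1/2}$. Hence $P_{11}\le2/M$. ∎

***Proof of Claim 1.*** Write $\psi=\sqrt F\,\phi^{\otimes N}+\sqrt E\,\xi$ with $\|\xi\|=1$. For a successful record $h$, Lemma 2 and Eq. (1) give
$$\tfrac12\|K_h\psi\|^2\le d(K_h\psi)\le\|K_h\psi-\sqrt F\,K_h\phi^{\otimes N}\|^2=E\,\|K_h\xi\|^2 .$$
Summing over $h$ yields $P\le2E$.

For $S$, fix a record. The observables of Alice and Bob commute with their local particle numbers. By linearity, we may take them to have eigenvalues $\pm1$. Jordan's lemma, as used in Ref. [20], splits each local number sector into blocks of dimension at most two that both local observables preserve.

Let $K$ be $K_h$ followed by the projection onto one block on each side. These operators satisfy $\sum K^\dagger K=1$. By Eq. (1), $K\phi^{\otimes N}$ is a product vector between Alice and Bob. The smaller squared Schmidt coefficient $\lambda$ of $K\psi$ therefore obeys $\lambda\le E\|K\xi\|^2$.

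A normalised two-qubit state with Schmidt weights $\lambda_1\ge\lambda_2$ has CHSH value at most $2\sqrt{1+4\lambda_1\lambda_2}\le2+4\lambda_2$ [1,21]. The branch thus contributes at most $2\|K\psi\|^2+4E\|K\xi\|^2$. Summing yields $S\le2+4E$. ∎

Claim 2, Claim 3 and Theorem 2 are proved in Sections A, B and C of the Supplementary Information.

---

## Supplementary Information

### A. Proof of Claim 2

Assume $0<E\le10^{-4}$, and let $\phi$ attain the maximum in Definition 1. Let $q_n$ be the probability that exactly $n$ particles are excited.

Stationarity of the overlap gives $\langle u\otimes\phi^{\otimes(N-1)}|\psi\rangle=0$ for all $u\perp\phi$. Hence
$$q_0=F,\qquad q_1=0,\qquad\sum_{n\ge2}q_n=E .$$

The beam splitters that route the particles below have one reflectivity for $\phi$ and another for all excited modes. They commute with the projector onto $\phi$. The weights $A,B,C$ of Lemma 3 can therefore be computed classically: draw $n$ from $(q_n)$ and route each particle independently.

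#### A.1. The case $q_2\ge E/30$

Keep every excited particle, and keep each condensed particle with probability $\eta=1/2N$. Consider the branch with exactly two kept particles. Then $B=0$, because $q_1=0$. Since $(1-\eta)^{N-2}\ge1/2$,
$$A=F\binom N2\eta^2(1-\eta)^{N-2}\ge\frac F{32},\qquad C=q_2(1-\eta)^{N-2}\ge\frac{q_2}2 .$$
Lemma 3 and Eq. (3) give $P\ge q_2/2\ge E/60$.

#### A.2. The case $q_2<E/30$

Here $N\ge3$. The weight $E$ may be spread over very different values of $n$, and a fixed beam splitter selects only one scale of $n$. We therefore let the time of a first click choose the beam splitter. Condensed particles are mixed into the tap, so that this click does not remove the component $\phi^{\otimes N}$.

Define
$$r(t)=\sum_{n\ge2}q_n\,n(1-t)^{n-1},\qquad z(t)=1-\frac{1000}N\int_0^tr(t')\,dt' .$$
We have $\int_0^1r=E$ and $1000E\le0.1$. So $z(t)^m\ge0.9$ for $0\le m\le N$.

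***The device.*** Fix $L$ and put $t_l=l/L$.

1. Tap the modes in rounds $l=1,\dots,L$. Choose the reflectivities so that an excited particle survives the first $l$ rounds with probability $1-t_l$, and a condensed particle with probability $z(t_l)$.
2. Stop at the first round $l$ with a click. Reject unless exactly one particle was detected.
3. Keep each remaining excited particle with probability $t_l$, and each remaining condensed particle with probability $\eta=1/[2(N-2)]$. Set the others aside.
4. Apply Lemma 3 to the branch with exactly two kept particles.

The tapped particle is the first of the $N-2$ particles detected in Lemma 3. Its measurement basis depends only on $l$, so it can be set in advance. This measurement commutes with step 3, which acts on other modes.

***The weights.*** Given $n$, step 2 accepts in round $l$ with an excited or a condensed tapped particle with respective probabilities
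$$\frac1L\,n(1-t)^{n-1}z^{N-n},\qquad\frac1L\,(N-n)\frac{1000\,r}{N}\,z^{N-n-1}(1-t)^n+O(L^{-2}). \tag{4}$$
Here all functions are evaluated at $t=t_l$.

The weights in branch $l$ are therefore $L^{-1}(a,b,c)(t_l)+O(L^{-2})$, uniformly in $l$, for certain polynomials $a,b,c$. Since $g$ is continuous and homogeneous, letting $L\to\infty$ gives
$$P\ \ge\ \int_0^1g\big(a(t),b(t),c(t)\big)\,dt . \tag{5}$$

We bound these polynomials using $(1-\eta)^{N-3}\ge1/2$ and $\binom{N-1}2\eta^2\ge1/8$.

*Lower bound on $a$.* The term $n=0$ alone gives
$$a\ge F\cdot1000\,r\,z^{N-1}\binom{N-1}2\eta^2(1-\eta)^{N-3}\ge56\,r .$$

*Upper bounds on $b$ and $c$.* Both require an excited particle, and hence $n\ge2$. Summed over $n\ge2$ with weights $q_n$, the two densities in Eq. (4) are at most $r$ and $1000\,rE\le0.1\,r$. For $b$, one of at most $N-2$ condensed particles must also be kept. This has probability at most $(N-2)\eta=1/2$. Thus
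$$b\le0.55\,r,\qquad c\le1.1\,r .$$

*Lower bound on $c$.* Retain only the terms where $n\ge3$ and the tapped particle is excited. No condensed particle is tapped or kept with probability $z^{N-n}(1-\eta)^{N-n}\ge0.45$. Hence
$$c\ge0.45\sum_{n\ge3}q_n\,n\binom{n-1}2t^2(1-t)^{2n-4}.$$
For every $n\ge3$,
$$n\binom{n-1}2\int_0^1t^2(1-t)^{2n-4}dt=\frac{n(n-2)}{2(2n-1)(2n-3)}\ge\frac1{10},$$
the last inequality being equivalent to $(n-3)(n+1)\ge0$. So every value of $n$ contributes a fixed fraction of its weight, and
$$\int_0^1c\,dt\ge0.045\,(E-q_2).$$

***Conclusion.*** For $t<1$ we have $r>0$ and $(\sqrt a-\sqrt c)^2\ge(\sqrt{56}-\sqrt{1.1})^2\,r\ge41\,r$. Equation (3) gives
$$g(a,b,c)\ge\frac c2-\frac{0.55^2}{164}\,r\ge\frac c2-0.002\,r .$$
By Eq. (5) and $q_2<E/30$,
$$P\ge0.0225\,(E-q_2)-0.002\,E\ge0.01975\,E>\frac E{60}.\qquad∎$$

### B. Proof of Claim 3

#### B.1. The product test

Take two copies of a boson state. Let $W_i$ swap particle $i$ between the copies, and put $\Pi_i=(1+W_i)/2$. The product test of Harrow and Montanaro [22] rejects with probability
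$$D(\psi)=1-\langle\psi\otimes\psi|\,\Pi_1\cdots\Pi_N\,|\psi\otimes\psi\rangle .$$

We use the following theorem of Soleimanifar and Wright [23], valid for any number of systems and any dimensions. If the largest squared overlap of a pure state with a product vector is $\omega$, the test accepts with probability at most $1-\omega+\omega^2$ for $\omega\ge1/2$, and at most $(2+\omega^2)/3$ otherwise.

For symmetric states $\omega=F$ [10]. The test also accepts with probability at least $F^2$, since it fixes $\phi^{\otimes N}\otimes\phi^{\otimes N}$. Therefore
$$E/3\le D\le2E. \tag{6}$$

#### B.2. Rejection cannot rest on one particle

Measure the commuting projectors $\Pi_i$ on $\psi\otimes\psi$. Write $\tau_i=1$ for the antisymmetric outcome and $\tau_i=0$ otherwise. Put $\Pi'=\Pi_2\cdots\Pi_N$ and $\mu=\langle\Pi_1(1-\Pi')\rangle$, so that $D=\Pr(\tau_1=1)+\mu$. We show that
$$\mu\ge D/13\qquad(N\ge3). \tag{7}$$

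Let $\rho_1$ and $\rho_2$ be the one- and two-particle reduced states. By symmetry,
$$\Pr(\tau_1=1)=\frac{1-\operatorname{Tr}\rho_1^2}2,\qquad\mu\ge\Pr(\tau_1=0,\tau_2=1)=\frac{1-\operatorname{Tr}\rho_2^2}4 .$$
Let $1-s$ be the largest eigenvalue of $\rho_2$, with unit eigenvector $\chi$. Since $\operatorname{Tr}\rho_2^2\le1-s$, we have $s\le4\mu$.

Let $Q$ and $Q'$ project onto $\chi$ for particles $1,2$ and for particles $1,3$. Each has expectation $1-s$ in $\psi$. Moreover $\|QQ'\|=\lambda$, the largest Schmidt weight of $\chi$. The inequality $\|Q+Q'\|\le1+\|QQ'\|$ for projectors gives $\lambda\ge1-2s$.

Hence $\rho_1$ has an eigenvalue at least $(1-s)\lambda\ge1-3s$. It follows that $1-\operatorname{Tr}\rho_1^2\le6s$. So $\Pr(\tau_1=1)\le3s\le12\mu$, which proves Eq. (7).

#### B.3. A measurement with only good outcomes

For $v\in\mathbb C^M$, put $\psi_v=(\langle v|\otimes1)\psi$ and
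$$\Delta(v)=\langle\psi_v\otimes\psi_v|\,1-\Pi'\,|\psi_v\otimes\psi_v\rangle .$$
Call $v$ *good* if $\Delta(v)\ge\frac{D(\psi)}{26}\|\psi_v\|^4$. If $v$ is good and $\psi_v\ne0$, two uses of Eq. (6) give
$$E\big(\psi_v/\|\psi_v\|\big)\ge\frac{D(\psi)}{52}\ge\frac{E(\psi)}{156}.$$
It remains to write the identity as a finite sum of operators $|v\rangle\langle v|$ with $v$ good.

The good vectors form a closed set that is invariant under scaling. The convex cone generated by these operators is therefore closed. Suppose it does not contain the identity. Then some Hermitian $H$ satisfies $\operatorname{Tr}H<0$ and $\langle v|H|v\rangle\ge0$ for all good $v$.

Take an eigenbasis $e_j$ of $H$, and let $v=\sum_je^{i\theta_j}e_j$ with independent uniform phases. Every such vector has $\langle v|H|v\rangle=\operatorname{Tr}H<0$, so none is good. Averaging over the phases,
$$\mathbb E\big[|v\rangle\langle v|\otimes|v\rangle\langle v|\big]=2\Pi_1-\sum_j|e_je_j\rangle\langle e_je_j| .$$
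This operator lies between $\Pi_1$ and $2\Pi_1$. Thus $\mathbb E\,\Delta(v)\ge\mu$ and $\mathbb E\|\psi_v\|^4\le2$. Since no $v$ is good,
$$\mu\le\mathbb E\,\Delta(v)<\frac{D(\psi)}{26}\,\mathbb E\|\psi_v\|^4\le\frac{D(\psi)}{13},$$
contradicting Eq. (7). The required POVM therefore exists. ∎

### C. Proof of Theorem 2

#### C.1. The states

Choose unit vectors $\phi_1,\dots,\phi_J\in\mathbb C^2$ with distinct Bloch vectors $\mathbf n_i$. We require that, for every forest with three edges on $\{1,\dots,J\}$, the three differences $\mathbf n_i-\mathbf n_j$ along its edges are linearly independent.

A generic choice has this property. For each forest, the determinant is an analytic function of the points. It is not identically zero, because each successive edge can be drawn as a chord in any non-tangent direction.

Consequently there is $\gamma>0$ such that, for every unit vector $\mathbf e$, the graph with edges $|\mathbf e\cdot(\mathbf n_i-\mathbf n_j)|<\gamma$ contains no three-edge forest. Its set $\Gamma$ of non-isolated vertices has at most four elements.

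Put $\psi_N=Z_N^{-1/2}\sum_i\phi_i^{\otimes N}$, where $Z_N$ normalises the state. As $N\to\infty$, we have $Z_N\to J$. No mode is close to two different $\phi_i$, so also $F(\psi_N)\to1/J$.

#### C.2. A fixed measurement distinguishes most components

The first stage of a device is described by a contraction $T$ into the undetected modes and by detector vectors $v_k$, with $\sum_k|v_k\rangle\langle v_k|=1-T^\dagger T$. Define
$$\beta_{ij}=\sum_k|\langle v_k|\phi_i\rangle\langle v_k|\phi_j\rangle| .$$

Complete the detector vectors to a rank-one POVM with elements $\frac{w_k}2(1+\mathbf m_k\cdot\boldsymbol\sigma)$, where $|\mathbf m_k|=1$ and $\sum_kw_k=2$. Its outcome probabilities on $\phi_i$ are $p_k(i)=\frac{w_k}2(1+\mathbf m_k\cdot\mathbf n_i)\le w_k$.

Let $\mathbf e$ be a leading unit eigenvector of $\sum_kw_k\mathbf m_k\mathbf m_k^{\mathsf T}$. Its eigenvalue is at least $2/3$. Hence
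$$1-\beta_{ij}\ge\frac12\sum_k\Big(\sqrt{p_k(i)}-\sqrt{p_k(j)}\Big)^2\ge\frac1{32}\sum_kw_k\big(\mathbf m_k\cdot(\mathbf n_i-\mathbf n_j)\big)^2\ge\frac{\big(\mathbf e\cdot(\mathbf n_i-\mathbf n_j)\big)^2}{48}.$$
With $\Gamma$ taken for this $\mathbf e$, we get $\beta_{ij}\le1-\gamma^2/48$ whenever $i\notin\Gamma$ and $j\ne i$.

#### C.3. The heralding probability

List the $N-2$ detections as an ordered tuple $\mathbf k$. All orderings of one count pattern give the same conditional vector, namely $Z_N^{-1/2}\sum_ix_{i\mathbf k}$, where
$$x_{i\mathbf k}=\binom N2^{1/2}\prod_{l=1}^{N-2}\langle v_{k_l}|\phi_i\rangle\;(T\phi_i)^{\otimes2}.$$
The norms $y_{i\mathbf k}=\|x_{i\mathbf k}\|$ satisfy
$$\sum_{\mathbf k}y_{i\mathbf k}^2\le1,\qquad\sum_{\mathbf k}y_{i\mathbf k}\,y_{j\mathbf k}\le N^2\beta_{ij}^{N-2}.$$

For each $\mathbf k$, let $i^*$ index the largest norm. The vector $x_{i^*\mathbf k}$ is a product. By Claim 1 for two particles, this record contributes at most
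$$\frac2{Z_N}\Big(\sum_{i\ne i^*}y_{i\mathbf k}\Big)^2\le\frac2{Z_N}\Big(4\sum_{i\in\Gamma}y_{i\mathbf k}^2+J^2\sum_{i\notin\Gamma}\sum_{j\ne i}y_{i\mathbf k}\,y_{j\mathbf k}\Big)$$
to the yield. Here Cauchy–Schwarz bounds the terms with both indices in $\Gamma$. Every other term is at most $y_{i\mathbf k}\,y_{i^*\mathbf k}$ for some $i\notin\Gamma$ with $i\ne i^*$.

Summing over $\mathbf k$ gives a bound that is independent of the device:
$$P_{\rm stat}(\psi_N)\le\frac2{Z_N}\Big(16+J^4N^2\big(1-\gamma^2/48\big)^{N-2}\Big)\ \xrightarrow[N\to\infty]{}\ \frac{32}J .$$
Choose $J>32/\varepsilon$ and then $N$ large enough. This gives $P_{\rm stat}(\psi_N)\le\varepsilon$ and $E(\psi_N)\ge1-\varepsilon$. ∎
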